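# On the complete uncoupling of coupled second order ordinary differential equations: an algebraic criterion and a uniqueness theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chandrasekar, Senthilvelan and Lakshmanan extended the Prelle–Singer procedure to two coupled second order equations and proposed a way of uncoupling them, each new equation having its own independent variable. Their method starts from two known integrals and gives no test of whether the new variables exist. We obtain a necessary and sufficient condition for such an uncoupling by functions of time and position. It applies to any number of equations with arbitrary analytic right hand sides, and needs no integral, no ansatz and no hypothesis on the spectrum of the Jacobi matrix. For rational equations it is a finite algebraic computation. We also prove that the uncoupling is unique except inside canonically determined free particle subsystems, and decide when one independent variable suffices. As an illustration, we find all uncouplable cases of the coupled Duffing–van der Pol oscillators.

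**Keywords:** coupled second order equations; integrating factors; uncoupling; Jacobi endomorphism; path geometry

## 1. Introduction

This paper concerns the reduction of a system of second order ordinary differential equations (ODEs)

$$\ddot x^i=\phi^i(t,x,\dot x),\qquad i=1,\dots,N,\tag{1.1}$$

to $N$ separate equations

$$\frac{d^2w_i}{dz_i^2}=f_i\Big(z_i,w_i,\frac{dw_i}{dz_i}\Big),\qquad z_i=z_i(t,x),\quad w_i=w_i(t,x).\tag{1.2}$$

The new independent variables $z_i$, which we call *clocks*, may differ from one equation to another. Chandrasekar *et al.* (2009, §6) introduced reductions of this kind for $N=2$, as part of their extended Prelle–Singer (PS) procedure. They compute two integrals from an ansatz for the integrating factors and then try to recognize $z_i,w_i$ in these integrals. Separate clocks were later used for linearization (Chandrasekar *et al.* 2012). When the recognition fails, no conclusion can be drawn.

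Criteria are available in several restricted situations. When the time $t$ is kept, partial and complete separation have been characterized geometrically (Kossowski & Thompson 1991; Martínez *et al.* 1993; Cantrijn *et al.* 1996; see Sarlet & Mestdag 2021 for a summary). We take from that theory the use of the Jacobi endomorphism and the dynamical covariant derivative. Bagderina (2012) gave criteria for separating one equation from a pair of projectable type, cubic in the velocities. The closest work with two clocks is the characterization of Lewy curves by Kryński & Makhmali (2024). Part of it amounts to a reduction (1.2) with $N=2$ under a contact condition. They observe that this part can be checked on the eigenspaces of the trace-free Jacobi endomorphism when the latter is nonzero.

Here we treat every $N$ and every spectrum, and prove the following.

1. The scalar equations that can be split off from (1.1) fall into uniquely determined blocks, each of which is a single equation or a free particle (theorem 5.3).
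2. The reduction (1.2) exists exactly when an explicit algebraic variety is a union of independent Grassmannians which pass one differentiation test (theorem 6.1).
3. A further explicit condition decides whether one point transformation of $(t,x)$ suffices (theorem 6.2).

The difficulty lies in repeated eigenvalues, for which the Jacobi endomorphism does not single out candidates. We overcome it by a rigidity property: one candidate too many forces a free particle.

The paper is arranged as follows. In §2 we write down the determining equations and fix the problem. In §3 we relate integrating factors to subsystems. Rigidity is proved for two equations in §4 and for any number in §5. The criterion and four examples are given in §6, and §7 contains the conclusions.

## 2. Determining equations for coupled second order ODEs

### (a) General theory

All functions are holomorphic and all statements are local, near generic points. We shrink domains without comment. Let $M$ be the space of $(t,x)$, and put

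$$v=\dot x,\qquad u=\partial_t+v^i\partial_{x^i},\qquad D=u+\phi^i\partial_{v^i}.$$

Define two matrices and a vector valued cubic form by

$$\Gamma=-\tfrac12\phi_v,\qquad \Phi=-\phi_x-D\Gamma-\Gamma^2,\qquad C(\xi)=\tfrac16\,\partial_\epsilon^3\,\phi(t,x,v+\epsilon\xi)\big|_{\epsilon=0}.\tag{2.1}$$

Here $\Phi$ is the Jacobi endomorphism. For rows $R$ and columns $\xi$, let $\nabla R=DR-R\Gamma$ and $\nabla\xi=D\xi+\Gamma\xi$. The linearization of (1.1) is $\nabla^2\xi+\Phi\xi=0$.

Put $\vartheta=dx-v\,dt$ and $\psi=dv-\phi\,dt+\Gamma\vartheta$. The Lie derivative $L$ along $D$ satisfies

$$L(R\vartheta)=(\nabla R)\vartheta+R\psi,\qquad L(R\psi)=(\nabla R)\psi-R\Phi\vartheta.\tag{2.2}$$

If $I$ is an integral and $R=-I_v$ is its row of integrating factors, then $L\,dI=0$ gives

$$dI=(\nabla R)\vartheta-R\psi,\qquad \nabla^2R+R\Phi=0.\tag{2.3}$$

For $N=2$ the second relation is the pair of determining equations in §5a of Chandrasekar *et al.* (2009).

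We identify a row $R$ with the covector $R\vartheta$, which annihilates $u$, and a column with an element of $TM/\langle u\rangle$. We use the following result of Fels (1995); see also Merker (2006) for the complex analytic setting.

> **Fels' theorem.** Let $N\ge2$. Under point transformations of $M$, the trace-free parts of $\Phi$ and $C$ transform, up to nonzero factors, as tensors on $TM/\langle u\rangle$. The system is point equivalent to $\ddot x=0$ if and only if both vanish, that is, $\Phi$ is scalar and $C(\xi)\parallel\xi$ for all $\xi$.

A system with this property will be called *free*.

### (b) Subsystems

For a subbundle $W\subset T^*M$ of rank $m+1$, put

$$\widehat W=\{\alpha\in W:\alpha(u)=0\}.$$

For generic $v$ this is an $m$-dimensional space of rows. We call $W$ a *subsystem of size $m$* if $W=\langle dy^0,\dots,dy^m\rangle$, where along solutions $y^1,\dots,y^m$ satisfy a closed system of $m$ second order ODEs with independent variable $y^0$. This closed system is the *reduced system*.

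A subbundle $B$ of rank two is a *pencil*, and $\eta_B$ denotes a generator of $\widehat B$. A *scalar subsystem* is a subsystem $B=\langle dz,dw\rangle$ of size one. Here we may take $\eta_B=dw-p\,dz$, with $p=Dw/Dz$.

Subbundles are *independent* if the sum of their spaces $\widehat W$ is direct. The system is *uncouplable* if it has $N$ independent scalar subsystems. Since $p_v=\eta_B/Dz$, independence says precisely that (1.2) can be solved for $\ddot x$, and so is equivalent to (1.1).

## 3. Connection between integrating factors and subsystems

### (a) Invariant spaces of integrating factors

**Lemma 3.1.** (i) *$W$ is a subsystem if and only if $\widehat W$ is invariant under $\nabla$ and $\Phi$.*

(ii) *A pencil $B$ is a subsystem if and only if there are two independent integrals whose rows of integrating factors are multiples of $\eta_B$.*

*Proof.* (i) Let $\mathcal E=\widehat W+L\widehat W$. By (2.2),

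$$L^2(R\vartheta)=(\nabla^2R-R\Phi)\vartheta+2(\nabla R)\psi.$$

Comparing first the $\psi$ parts and then the $\vartheta$ parts, we see that the invariance of $\widehat W$ is equivalent to $L\mathcal E\subset\mathcal E$. The forms in $\mathcal E$ annihilate $D$, so this condition is unchanged when $D$ is rescaled. It is therefore independent of the coordinates on $M$.

We next show that invariance makes $W$ integrable. Choose coordinates, with $x^0=t$, in which $W$ is spanned by $dx^a-A^a_\mu dx^\mu$, where $0\le a\le m<\mu$ and $A=0$ at a given point. At that point, invariance under $\nabla$ reads

$$-DA^a_\mu+v^aDA^0_\mu=\Gamma^a_\mu,\qquad 1\le a\le m.$$

Differentiate with respect to $v^\nu$, $\nu>m$. The right hand side becomes symmetric in $\mu,\nu$. As $v^a$ is arbitrary, $\partial_\nu A^a_\mu$ is symmetric for all $0\le a\le m$. This is the Frobenius condition at the point.

We may thus assume $W=\langle dt,dx^1,\dots,dx^m\rangle$. Invariance under $\nabla$ now means $\partial\phi^a/\partial v^\mu=0$. Given this, invariance under $\Phi$ means $\partial\phi^a/\partial x^\mu=0$. This proves (i).

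(ii) For a subsystem, take two integrals $I(z,w,p)$ and $J(z,w,p)$ of the scalar equation. Conversely, given $I$ and $J$, some combination $dJ-c\,dI$ has the form $R\vartheta\neq0$. Its Lie derivative is $-(Dc)\,dI$, and has $\psi$ part $R\psi$. Hence $R\parallel\eta_B$, and $\mathcal E=\langle dI,dJ\rangle$ is invariant under $L$. ∎

Chandrasekar *et al.* also allow clocks $z=\int G(t,x,v)\,dt$, although those in their example are functions on $M$. Some restriction on $G$ is necessary, since $G=\dot w/I$ gives $d^2w/dz^2=0$ for any $w$ and any integral $I$. Suppose that $G=\theta(u)$ for a 1-form $\theta$, as in a Sundman transformation. If the new equation yields two independent integrals that are functions of $(t,x,dw/dz)$, then by (ii) the pencil $\langle\theta,dw\rangle$ is a scalar subsystem in our sense.

### (b) Admissible pencils

Let $B=\langle\alpha,\beta\rangle$ be a plane of covectors at one point of $M$, and put $\eta=\alpha(u)\beta-\beta(u)\alpha$. We call $B$ *admissible* if, for all $v$,

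$$\eta\Phi\parallel\eta,\qquad\text{and}\qquad \eta\,C(\xi)=0\ \text{ whenever }\ \eta\xi=0.\tag{3.1}$$

A pencil is admissible if it is so at every point. These conditions are algebraic and contain no derivative of $B$ with respect to $(t,x)$. They involve only the trace-free parts of $\Phi$ and $C$, so they do not depend on coordinates.

In coordinates adapted to a subsystem $W$, the first $m$ rows of $\Phi$ and the first $m$ components of $C$ are those of the reduced system. Thus *a pencil contained in $W$ is admissible exactly when it is admissible for the reduced system*. In particular, scalar subsystems are admissible.

We shall need the eigenvalue $\Lambda$ in $\eta\Phi=\Lambda\eta$ for a scalar subsystem $d^2w/dz^2=f(z,w,p)$. Let $s$ be any parameter along a solution, write $'=d/ds$, and put $q=z'$. If $\xi$ solves the linearized system, then $Y=(dw-p\,dz)(\xi)$ solves the linearized scalar equation

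$$Y''=EY'+q^2f_wY,\qquad E=q'/q+qf_p.$$

Removing the first derivative gives the normal form $\tilde Y''+\Lambda^{(s)}\tilde Y=0$, where

$$\Lambda^{(s)}=-q^2f_w+\tfrac12E'-\tfrac14E^2.\tag{3.2}$$

On the other hand, $\nabla\eta=\nu\eta$ gives $(D-\nu)^2Y+\Lambda Y=0$, so $\Lambda=\Lambda^{(t)}$. The classical transformation rule for normal forms now yields

$$\Lambda=\dot s^2\Lambda^{(s)}+\tfrac12\{s;t\},\tag{3.3}$$

where $\{s;t\}$ is the Schwarzian derivative. Equality of two eigenvalues can therefore be tested with any parameter. If $f=0$, then $\Lambda=\frac12\{z;t\}$.

### (c) The free particle

**Lemma 3.2.** *Consider $\ddot x=0$.*

(i) *A nonconstant function on $M$ which is a Möbius function of $t$ along each solution is a ratio of affine functions.*

(ii) *Every scalar subsystem has coordinates $(z,w)$ in which $f=0$. For any such coordinates, a projective transformation of $M$ makes $z=t$ and $w=x^1$.*

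*Proof.* (i) Let $g_j$ be the homogeneous Taylor terms of the function $g$ at a point where $g_1\ne0$. The Schwarzian vanishes along lines, so $g_1g_3=g_2^2$. Hence $g_2=g_1\ell$ with $\ell$ linear. Along lines through the point, $g$ and $g_0+g_1/(1-\ell)$ are Möbius functions with the same 2-jet, so they coincide.

(ii) Take an affine 2-plane through a solution on which $z,w$ are coordinates. The lines in this plane are solutions. Its affine coordinates, regarded as functions of $z,w$, therefore make $f=0$. Whenever $f=0$, equation (3.3) gives $\{z;t\}=0$. By (i), a projective transformation makes $z$ the time. Then $w$ is affine along lines, hence affine, and can be taken as $x^1$. ∎

Thus the scalar subsystems of a free particle are exactly its projective linear projections onto planes.

## 4. Case 1: two coupled equations

### (a) Theory

Let $N=2$ and let $B_i=\langle dz_i,dw_i\rangle$, $i=1,2$, be distinct scalar subsystems. A pencil is spanned by the values of its $\eta$ as $v$ varies, so distinct pencils are independent. Let $\theta$ span $B_1\cap B_2$. After interchanging $z_i$ and $w_i$ if necessary, $(\theta,dz_1,dz_2)$ is a coframe and

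$$dw_i=b_i\,dz_i+a_i\theta,\qquad a_i\ne0.\tag{4.1}$$

Parametrize solutions by $ds=\theta$, and use $q_i=z_i'$ as velocity coordinates. For a function $g$ on $M$ we then have $g'=g_{,0}+g_{,1}q_1+g_{,2}q_2$. Since $p_i=b_i+a_i/q_i$ and $p_i'=q_if_i$,

$$q_i'=(q_i^2b_i'+q_ia_i'-q_i^3f_i)/a_i.$$

Define $\kappa$ by $d\theta\equiv\kappa\,dz_1\wedge dz_2$ modulo $\theta$. The exterior derivative of (4.1) gives $b_{1,2}/a_1=\kappa=-b_{2,1}/a_2$. Therefore

$$q_1'=h_1+\kappa q_1^2q_2+\mu_1q_1q_2,\qquad q_2'=h_2-\kappa q_1q_2^2+\mu_2q_1q_2.\tag{4.2}$$

Here the $\mu_i$ are functions on $M$, and $h_i$ depends only on the point of $M$ and on $q_i$:

$$h_i=-q_i^3f_i/a_i+(\text{a polynomial of degree at most 3 in }q_i).\tag{4.3}$$

At a given point choose coordinates $(t,z_1,z_2)$ with $dt=\theta$ there. At that point $\dot z_i=q_i$ and $\ddot z_i=q_i'+q_i\ddot s$, where $\ddot s$ is a quadratic polynomial in $q$. The last term contributes only a multiple of $\xi$ to $C(\xi)$. With $A_i=\frac16\partial^3h_i/\partial q_i^3$, we obtain

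$$\xi_2C^1(\xi)-\xi_1C^2(\xi)=\xi_1\xi_2\,(A_1\xi_1^2+2\kappa\xi_1\xi_2-A_2\xi_2^2).\tag{4.4}$$

### (b) Rigidity

**Proposition 4.1.** *A pair of equations with two distinct scalar subsystems and a third admissible pencil is free.*

*Proof.* The matrix $\Phi$ has three distinct eigenlines, so it is scalar. In particular $\Lambda_1^{(s)}=\Lambda_2^{(s)}$. By (4.4) and Fels' theorem, it remains to prove $A_1=A_2=\kappa=0$.

Let the third pencil annihilate the vector with components $(c_0,c_1,c_2)$ relative to the coframe. The kernel of its $\eta$ is spanned by $\xi_i=c_i-c_0q_i$. Neither component vanishes identically, because the pencil differs from $B_1$ and $B_2$. Hence (3.1) gives

$$A_1(c_1-c_0q_1)^2+2\kappa(c_1-c_0q_1)(c_2-c_0q_2)-A_2(c_2-c_0q_2)^2=0.\tag{4.5}$$

*Suppose first that $c_0=0$.* Then $c_1c_2\neq0$, and (4.5) shows that $A_1,A_2$ are independent of the velocities. By (4.3), $f_i$ is a polynomial of degree at most three in $1/q_i$, or equivalently in $p_i$. All terms in (3.2) are thus Laurent polynomials in $q_1,q_2$.

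The total degree of $q_i^2\,\partial f_i/\partial w_i$ is at most two. The same holds for $E_i$, and the parts of $E_1,E_2$ of degree two are

$$e_1=A_1q_1^2+\kappa q_1q_2,\qquad e_2=A_2q_2^2-\kappa q_1q_2.$$

The cubic part of $q_i'$ is $q_ie_i$. The parts of degree four in $\Lambda_1^{(s)}$ and $\Lambda_2^{(s)}$ are therefore

$$A_1q_1^2e_1+\tfrac12\kappa q_1q_2(e_1+e_2)-\tfrac14e_1^2,\qquad A_2q_2^2e_2-\tfrac12\kappa q_1q_2(e_1+e_2)-\tfrac14e_2^2.$$

Their coefficients of $q_1^4$ are $\frac34A_1^2$ and $0$, so $A_1=0$. Likewise $A_2=0$, and then (4.5) gives $\kappa=0$.

*Suppose next that $c_0\ne0$,* and normalize $c_0=1$. Applying $\partial_{q_1}\partial_{q_2}$ to (4.5) gives $\kappa=0$. Separation of variables then gives $A_i(q_i-c_i)^2=-k/6$ for a function $k$ on $M$. Hence

$$h_i=k(q_i-c_i)\ell_i+(\text{a quadratic polynomial in }q_i),\qquad \ell_i=\log(q_i-c_i).$$

Using (4.3) and $\partial_{p_i}=-(q_i^2/a_i)\partial_{q_i}$, we find

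$$E_i=k(2c_i/q_i-1)\,\ell_i+(\text{a rational function of }q_1,q_2).$$

Also, $\partial f_i/\partial w_i$ has degree at most one in $\ell_i$. Both eigenvalues are thus polynomials in $\ell_1,\ell_2$ with coefficients rational in $q$. The second has degree at most one in $\ell_1$. In the first, the coefficient of $\ell_1^2$ is

$$-\frac{k^2c_1(q_1-c_1)}{q_1^2}-\frac{k^2(2c_1-q_1)^2}{4q_1^2}=-\frac{k^2}{4}.$$

The two logarithms are algebraically independent over the rational functions of $q$. Therefore $k=0$, and $A_1=A_2=0$. ∎

## 5. Case 2: any number of coupled equations

### (a) Theory

We first determine what a linear relation among the rows $\eta$ says about the pencils. The linear algebra is akin to that of the Dilworth truncation (Lovász 1977).

**Lemma 5.1.** *Let $B_1,\dots,B_k$ be independent pencils. Let $B_0$ be a pencil with $\eta_0=\sum c_i\eta_i$, where all the functions $c_i$ are nonzero. Then $B_1+\dots+B_k$ has rank $k+1$ and contains $B_0$.*

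*Proof.* Rescale so that $\eta_0+\dots+\eta_k=0$, and choose $\alpha_i\in B_i$ with $\alpha_i(u)=1$. Differentiate the covector $\eta_i$ with respect to $v$ in a direction $\xi$. The result lies in $B_i$ and takes the value $-\eta_i(\xi)$ on $u$. It thus equals $-\eta_i(\xi)\alpha_i$ modulo $\eta_i$. Summing over $i$ gives

$$\sum_{i=1}^k\eta_i(\xi)(\alpha_i-\alpha_0)\in\langle\eta_1,\dots,\eta_k\rangle.$$

The numbers $\eta_1(\xi),\dots,\eta_k(\xi)$ are arbitrary, so all the $\alpha_i$ agree modulo $\langle\eta_1,\dots,\eta_k\rangle$. Hence every pencil lies in $\langle\alpha_1,\eta_1,\dots,\eta_k\rangle$, which has dimension $k+1$ and is contained in $B_1+\dots+B_k$. ∎

**Proposition 5.2.** *Let $N\geq2$ and let $B_1,\dots,B_N$ be independent scalar subsystems. If an admissible pencil $B_0$ has $\eta_0=\sum c_i\eta_i$ with all $c_i\ne0$, then the system is free.*

*Proof.* All of $\eta_0,\dots,\eta_N$ are eigenrows of $\Phi$, so $\Phi$ is scalar. Let $\varepsilon_1,\dots,\varepsilon_N$ be the columns dual to $\eta_1,\dots,\eta_N$.

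*Step 1: three-dimensional sections.* Fix $k\ne l$ and a generic initial condition. For each $i\ne k,l$ it determines a solution curve in the $(z_i,w_i)$ plane. The preimage of this curve is a hypersurface of $M$ with conormal $\eta_i$. These hypersurfaces meet in a 3-manifold $X$ whose tangent space at the initial point is $\langle u,\varepsilon_k,\varepsilon_l\rangle$. By uniqueness for the scalar equations, solutions tangent to $X$ remain in $X$. Thus $X$ carries a pair of second order ODEs.

In coordinates with $X=\{x^3=\dots=x^N=0\}$, the functions $\phi^3,\dots,\phi^N$ vanish on velocities tangent to $X$. By (2.1), $\Phi$ and $C$ then preserve $TX/\langle u\rangle$ and restrict to the corresponding objects of the pair. It follows that $B_k,B_l,B_0$ restrict to two scalar subsystems and an admissible pencil. They are distinct, since $\eta_0$ restricts to $c_k\eta_k+c_l\eta_l$. By proposition 4.1, every such $X$ is free.

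*Step 2: the clocks.* By lemma 3.2(ii), applied to these sections, we may choose each pair $(z_j,w_j)$ so that $f_j=0$. Take $t=z_1$. Then $\Lambda_1=0$, so $\Phi=0$ and $\{z_j;t\}=0$ for every $j$. Put

$$\chi_j=-\frac{D^2z_j}{2Dz_j}.$$

On a section $X$, the functions $t$ and $z_j$ are Möbius functions of $z_k$ along solutions. By lemma 3.2 they are ratios of affine functions in free particle coordinates of $X$. After a projective transformation, $t$ is the time in these coordinates. Write $z_j=P/Q$ with $P,Q$ affine. Then $Q^2Dz_j$ is constant on solutions, so

$$\chi_j=D\log Q\quad\text{on velocities tangent to }X.\tag{5.1}$$

*Step 3: linearizing coordinates.* By (5.1), the Hessian of $\chi_j$ with respect to $v$ vanishes on every plane $\langle\varepsilon_k,\varepsilon_l\rangle$. It is therefore zero, and $\chi_j=\omega_j(u)$ for a 1-form $\omega_j$ on $M$. Again by (5.1), $d\omega_j$ vanishes on every space $\langle u,\varepsilon_k,\varepsilon_l\rangle$. Hence $d\omega_j=0$, and $\omega_j=d\log\rho_j$ for a function $\rho_j$ on $M$.

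Along each solution, $\rho_j^2Dz_j$ is constant, $z_j$ is Möbius in $t$, and $w_j$ is affine in $z_j$. Consequently $\rho_j$, $\rho_jz_j$ and $\rho_jw_j$ are affine in $t$. Their differentials span $T^*M$, because $\sum B_j=T^*M$. We can thus choose $N$ of them which, together with $t$, are coordinates. In these coordinates the system is $\ddot x=0$. ∎

### (b) The canonical blocks

**Theorem 5.3.** *Every system (1.1) has independent subsystems $W_1,\dots,W_r$, $r\ge0$, with the following properties.*

(i) *Each $W_a$ is scalar, or is free of size at least two.*

(ii) *Every scalar subsystem lies in exactly one $W_a$.*

(iii) *A pencil $B$ with $\eta_B\in\bigoplus\widehat W_a$ is admissible if and only if it lies in some $W_a$.*

*These subsystems, called the blocks, are unique up to order.*

*Proof.* Choose independent scalar subsystems $B_1,\dots,B_n$, with $n$ as large as possible on any open set. For a nonempty $J\subset\{1,\dots,n\}$, put $W_J=\sum_{i\in J}B_i$. Its rank is at least $|J|+1$. If equality holds, $\widehat W_J$ is spanned by the $\eta_i$, $i\in J$, so $W_J$ is a subsystem by lemma 3.1. Call $J$ *free* if equality holds, $|J|\ge2$, and the reduced system is free.

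Suppose two free sets $J,K$ share an index $i$. Since $W_{J\cap K}\subset W_J\cap W_K$,

$$\operatorname{rank}W_{J\cup K}\le(|J|+1)+(|K|+1)-(|J\cap K|+1)=|J\cup K|+1.$$

Choose $(z_i,w_i)$ with $f_i=0$. By lemma 3.2(ii), both $W_J$ and $W_K$ are spanned by $dz_i$ and differentials of functions which are affine in $z_i$ along solutions. The same holds for their sum, so $J\cup K$ is free.

The maximal free sets are therefore disjoint. Together with the remaining single indices they partition $\{1,\dots,n\}$. Let the $W_a$ be the corresponding sums. They are independent and satisfy (i).

By §3b, every pencil in a block is admissible. Conversely, let $B$ be admissible with $\eta_B=\sum_{i\in J}c_i\eta_i$ and all $c_i\neq0$. By lemma 5.1, $W_J$ has rank $|J|+1$ and contains $B$. If $|J|=1$, then $B$ lies in a block. Otherwise, fix the coordinates complementary to those of $W_J$. This turns $B$ into an admissible pencil of the reduced system, which is free by proposition 5.2. So $J$ is free and $B$ lies in a block. This proves (iii).

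By maximality of $n$, statement (iii) applies to every scalar subsystem. Independence prevents a pencil from lying in two blocks, and (ii) follows.

Finally, by lemma 3.2 the values of the scalar subsystems at a point fill the disjoint Grassmannians $\mathrm{Gr}(2,W_a)$. These are the irreducible components of their union, so the blocks are unique. ∎

In particular, a system has either at most $N$ scalar subsystems or infinitely many, and the latter happens exactly when it has a free block. Two complete uncouplings can differ only by their order, by point transformations of the individual $(z_i,w_i)$ planes, and by the choice of linear projections within the free blocks.

## 6. Method of uncoupling and deriving the integrals

### (a) The criterion

Let $\mathcal A\subset\mathrm{Gr}(2,N+1)$ be the variety defined by (3.1) at a generic point of $M$.

**Theorem 6.1.** *The system (1.1) can be brought to the form (1.2) if and only if both of the following hold.*

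(A) *The irreducible components of $\mathcal A$ are Grassmannians $\mathrm{Gr}(2,W_1),\dots,\mathrm{Gr}(2,W_r)$, and $\widehat W_1\oplus\dots\oplus\widehat W_r$ is the space of all rows.*

(B) *$\nabla\widehat W_a\subset\widehat W_a$ for each $a$.*

*In that case the $W_a$ are the blocks.*

*Proof.* Suppose the system is uncouplable. The sizes of its blocks add up to $N$, and (B) holds by lemma 3.1. The admissible planes form an analytic subset of the Grassmann bundle over $M$. Any irreducible component of this subset which projects onto $M$ has a local section through its generic point. By theorem 5.3(iii) that section lies in a block. The other components project to proper analytic subsets and miss the generic fibre. This proves (A).

Conversely, assume (A) and (B). Each nonzero row of $\widehat W_a$ is the $\eta$ of some plane in $W_a$, and so is an eigenrow of $\Phi$. By lemma 3.1, $W_a$ is a subsystem. Suppose its size $m$ is at least two. Every pencil of the reduced system is admissible, so the reduced $\Phi$ is scalar and the reduced $C(\xi)$ is parallel to $\xi$. By Fels' theorem it is free, and splits into $m$ scalar subsystems. Altogether we obtain $N$ independent ones. ∎

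When $\phi$ is rational with algebraic coefficients, this is a decision procedure. In (3.1) substitute $\xi=\eta(\zeta')\zeta-\eta(\zeta)\zeta'$, clear denominators, and equate the coefficients of $v,\zeta,\zeta'$ to zero. This gives finitely many polynomial equations for the Plücker coordinates of $B$. Decompose their zero set over the algebraic closure of $\overline{\mathbb Q}(t,x)$, and check (A) and (B). No differential equation is solved. The Galois group permutes the $r\le N$ components, so each block is algebraic of degree at most $N$ over $\overline{\mathbb Q}(t,x)$.

For $N=2$ the test also settles the separation of a single equation, for arbitrary $\phi$. Unless the pair is free, either $\Phi$ has at most two eigenlines or the quartic $\xi\wedge C(\xi)$ has at most four roots. So $\mathcal A$ has at most four elements. By lemma 3.1, the scalar subsystems are those with $\nabla\eta\parallel\eta$. By proposition 4.1 there are at most two of them.

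### (b) A common clock

Let $\Lambda_a$ be the eigenvalue of $\Phi$ on $\widehat W_a$.

**Theorem 6.2.** *A single point transformation $(t,x)\mapsto(z,w_1,\dots,w_N)$ uncouples (1.1) if and only if* (A) *and* (B) *hold and either $r=1$ or the following is true: $\bigcap W_a=\langle dz\rangle$ for a nonconstant function $z$, and for each free block*

$$\frac{\Lambda_a-\frac12\{z;t\}}{(Dz)^2}\quad\text{is a function of }z\text{ alone}.\tag{6.1}$$

*Proof.* If $r=1$, the system is scalar or free. Let $r\ge2$. By independence, $\bigcap W_a$ has rank at most one. A common clock lies in every block, so its differential spans this intersection. A free block contains at least two of the uncoupled equations, say those with indices $i$ and $j$. By (3.2) and (3.3), the expression (6.1) is a function of $(z,w_i,p_i)$ and also of $(z,w_j,p_j)$. Hence it depends on $z$ alone.

Conversely, for each free block choose $Z(z)$ with $\frac12\{Z;z\}$ equal to (6.1). Then $\Lambda_a=\frac12\{Z;t\}$. By (3.3) and lemma 3.2(i), $Z$ can be taken as the time of the free particle. The block therefore splits into scalar subsystems containing $dz$. The scalar blocks contain $dz$ by hypothesis. Independence makes $(z,w_1,\dots,w_N)$ a coordinate system. ∎

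Suppose that $N=2$ and $C(\xi)\parallel\xi$, as happens for equations at most quadratic in the velocities. If the pair is uncouplable, (4.4) gives $\kappa=0$, so $\theta$ is a multiple of an exact form. *Such a pair can always be uncoupled with a common clock.* Examples 3 and 4 show that neither assumption can be dropped.

### (c) Integrating factors and integrals

For an uncouplable system, write $R=\sum\rho_i\eta_i$ and $\nabla\eta_i=\nu_i\eta_i$. The determining equations (2.3) split into

$$(D+\nu_i)^2\rho_i+\Lambda_i\rho_i=0,\qquad i=1,\dots,N.$$

Two independent integrals of the $i$th equation (1.2) have differentials spanning $\langle\eta_i\vartheta,\eta_i\psi\rangle$. The $2N$ integrals obtained in this way are thus independent, and determine the general solution. Their rows of integrating factors are $-I_{p_i}\eta_i/Dz_i$, with $\eta_i=dw_i-p_i\,dz_i$. The coupled PS problem is thereby reduced to $N$ scalar ones.

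In the examples with $N=2$, a pencil is described by the vector $c_0\partial_t+c\cdot\partial_x$ which it annihilates. With $\xi=c-c_0v$, the conditions become $\Phi\xi\parallel\xi$, $C(\xi)\parallel\xi$ and $\nabla\xi\parallel\xi$.

### (d) Example 1: coupled Duffing–van der Pol oscillators

The ten-parameter family of Chandrasekar *et al.* (2009) is $\ddot{\mathbf x}+g\dot{\mathbf x}+U=0$, where $\mathbf x=(x,y)$, $\sigma=x+y$, $g=\alpha+\beta\sigma^2$, and

$$U^1=-\omega_1x+\delta_1x^3+\gamma_1xy^2+\lambda_1x^2y,\qquad U^2=-\omega_2y+\delta_2y^3+\gamma_2x^2y+\lambda_2xy^2.$$

Here $C=0$, and $\Phi=v\otimes dg+U_{\mathbf x}$ modulo scalar matrices.

Let $\beta\ne0$. An admissible pencil with $c_0=0$ must have $dg(c)=0$, so there is at most one. With $c_0=1$, the matrix $c\otimes dg+U_{\mathbf x}$ must be scalar. This determines at most one $c$, independent of $t$. For an uncoupling, this second pencil must be a subsystem. Modulo $\xi$,

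$$\nabla\xi\equiv-c_{\mathbf x}\xi+(c_{\mathbf x}c+gc+U).$$

So $c_{\mathbf x}$ is scalar and the bracket vanishes. Hence $c=c_*-k\mathbf x$ with constants $c_*$ and $k$, and $U=(g-k)(k\mathbf x-c_*)$. Since $U^1=0$ on $x=0$ and $U^2=0$ on $y=0$, we have $c_*=0$. Thus

$$\omega_i=k(k-\alpha),\qquad\delta_i=\gamma_i=k\beta,\qquad\lambda_i=2k\beta,\qquad i=1,2.\tag{6.2}$$

Conversely, under (6.2) both $X=e^{kt}x$ and $Y=e^{kt}y$ satisfy $\ddot X=(2k-g)\dot X$. The system becomes

$$\ddot\sigma+(\alpha+\beta\sigma^2)\dot\sigma+k(\alpha-k)\sigma+k\beta\sigma^3=0,\qquad\frac{d^2X}{dY^2}=0.$$

The second equation gives the integrals

$$\frac{\dot x+kx}{\dot y+ky},\qquad \frac{e^{kt}(x\dot y-y\dot x)}{\dot y+ky}.$$

So (6.2) is necessary and sufficient when $\beta\neq0$. The case found by Chandrasekar *et al.* is $k=\alpha/4$. The uncoupling is unique, and $e^{kt}\sigma$ is a common clock.

Let $\beta=0$. If $U_{\mathbf x}$ is scalar, the equations are already uncoupled. Otherwise $c_0=0$, and $\nabla c\parallel c$ makes the direction of $c$ constant. The condition is then that $U_{\mathbf x}$ be diagonal in a constant basis. Equivalently, the three polynomials

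$$U^1_x-U^2_y=\omega_2-\omega_1+(3\delta_1-\gamma_2)x^2+2(\lambda_1-\lambda_2)xy+(\gamma_1-3\delta_2)y^2,$$

$$U^1_y=\lambda_1x^2+2\gamma_1xy,\qquad U^2_x=2\gamma_2xy+\lambda_2y^2$$

must be multiples of one polynomial by constants $n_0,n_1,n_2$ with $n_0^2+4n_1n_2\ne0$. The case $n_1=n_2=0$ is already uncoupled. In the remaining cases $\omega_1=\omega_2$ and, up to interchange of the oscillators, one of the following holds:

- $\lambda_1=\lambda_2=0$, $\ \gamma_1=3\delta_2\ne0$, $\ \gamma_2=3\delta_1\ne0$;
- $\gamma_2=\lambda_2=0$, $\ \gamma_1=3\delta_2\neq0$, $\ \lambda_1=3k\delta_2$, $\ \delta_1=k^2\delta_2$, with $k\ne0$.

### (e) Example 2: coupled modified Emden equation

With $\ell=k_1x+k_2y$ and $K=\operatorname{diag}(\lambda_1,\lambda_2)$, consider

$$\ddot{\mathbf x}+2\ell\dot{\mathbf x}+(\dot\ell+\ell^2)\mathbf x+K\mathbf x=0.$$

Here $\Phi=(\frac32v+\frac34\ell\mathbf x)\otimes d\ell+K$. If $c_0=0$, admissibility requires $d\ell(c)=0$ and $Kc\parallel c$. If $c_0=1$, it requires $(\frac32c+\frac34\ell\mathbf x)\otimes d\ell+K$ to be scalar. In both cases $\ker d\ell$ must be an eigenline of $K$.

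For $k_1k_2(\lambda_1-\lambda_2)\ne0$ there is therefore no scalar subsystem at all. Since Chandrasekar *et al.* (2009) integrated this system in elementary functions, complete integrability does not imply uncoupling.

### (f) Example 3: a pair with vanishing Jacobi endomorphism

Consider

$$\ddot x=0,\qquad\ddot y=\frac{2\dot y^2}{y-\dot x}.$$

These are the chains of the flat para-CR structure (see Kryński & Makhmali 2024). Here $\Phi=0$, so eigenvectors give no information. The quartic $\xi\wedge C(\xi)$ is a nonzero multiple of $\xi_1^2\big(\dot y\xi_1+(y-\dot x)\xi_2\big)^2$. Hence $\mathcal A$ consists of the two pencils $\langle dt,dx\rangle$ and $\langle dy,dx-y\,dt\rangle$. Both are subsystems:

$$\frac{d^2x}{dt^2}=0,\qquad\frac{d^2(x-ty)}{dy^2}=0.$$

Their intersection is spanned by the contact form $dx-y\,dt$, so no common clock exists.

### (g) Example 4: a polynomial chain

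Put $x_0=t$, and for $N\ge3$ consider

$$\ddot x_j=\dot x_j\sum_{i=1}^jx_i\dot x_{i-1},\qquad j=1,\dots,N.$$

Each pair $(z,w)=(x_{j-1},x_j)$ satisfies $d^2w/dz^2=w\,dw/dz$, which integrates to $dw/dz=\frac12w^2+\text{const}$. This scalar equation fails Lie's linearization test. Indeed, when $f_{pp}=0$ the test requires $-4\,df_{pw}/dz+4f_pf_{pw}+6f_{ww}=0$, and the left hand side here is $4w$.

By lemma 3.2 none of these subsystems lies in a free block. The blocks are thus $\langle dx_{j-1},dx_j\rangle$, and their intersection is zero. This system is quadratic in the velocities and uncouples with separate clocks, but no single point transformation uncouples it.

## 7. Conclusion

We have given a necessary and sufficient condition for any number of second order ODEs to uncouple with separate clocks, and a second condition for one clock to suffice. Both are read off from the equations, without prior knowledge of an integral. The rigidity results also show that free particle blocks are the only source of non-uniqueness.

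The results are local. Finding the functions $z_i,w_i$ still requires integrating the Frobenius systems $W_a$ and linearizing the free blocks, and the resulting scalar equations need not be solvable by quadratures. Nonlocal clocks whose equation supplies only one local integral lie outside the present criterion and remain to be classified.
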